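# Dense and Sparse Quantum Limits in Function Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known quantum limits on estimating a smooth phase function concern the mean-square error under a mean-square smoothness constraint. We determine the minimax error for every $L^r$ loss, every $L^p$ smoothness class above the continuity threshold, and every spatial dimension. We treat separable probes, arbitrary adaptive protocols, and protocols that can also invert the phase gate. Each has a dense phase, where the limits of Kura and Ueda hold, and a sparse phase with a smaller exponent. Our upper and lower bounds agree up to constants off the phase boundary, and up to logarithms on it. Time reversal gives a polynomial advantage throughout the sparse phase of forward protocols. For the uniform error of Hölder functions, it removes a logarithm that no forward protocol can avoid.

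---

The accuracy obtainable from a fixed number of probes is a basic question of metrology. For one phase and $N$ particles, entanglement improves the standard quantum limit (SQL) $N^{-1/2}$ to the Heisenberg limit $N^{-1}$ [2]. Images and field maps, however, are functions, and their probes must be shared among many positions.

Kura and Ueda [1] studied a phase function of one variable with $q$ derivatives in the mean-square sense. They obtained the root-mean-square errors $N^{-q/(2q+1)}$ for the SQL and $N^{-q/(q+1)}$ for the Heisenberg limit. Related limits are known for Gaussian signals [3] and for finitely many phases [4]. Two issues remain. First, the optimality argument for the Heisenberg limit in Ref. [1] treats symmetric blocks of entangled particles, and does not cover sequential or adaptive control. Second, a small mean-square error is compatible with missing a narrow feature altogether.

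Narrow features are known to change the rates of classical regression [5] and of quantum approximation from digitally encoded function values [6]. Quantum search can speed up their detection [7,8], although such speedups may require the inverse of the unknown evolution [9,10]. To our knowledge, the resulting limits on function estimation have not been determined.

In this Letter, we find these limits. They include the two exponents of Ref. [1], with the Heisenberg limit now proved against all adaptive protocols. They also show how far those exponents extend, and what replaces them beyond that range. For example, take $q=2$ in the class of Ref. [1], and require accuracy at every point. The optimal error is of order $N^{-3/8}$ with separable probes, $N^{-3/5}$ with arbitrary use of the gate, and $N^{-2/3}$ if the gate can also be inverted.

***Setup.***— Let $\varphi$ be a real, continuous, periodic function on $[0,1)^d$. The gate of Ref. [1] acts on one particle as

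$$U_\varphi|x;+\rangle=e^{i\varphi(x)}|x;+\rangle,\qquad U_\varphi|x;-\rangle=|x;-\rangle .$$

As in that work, particles may be placed at points. We count the number $N$ of gate uses in three models.

- **Separable (S).** A product state of $N$ particles passes through the gate and is measured arbitrarily.
- **Forward (F).** The $N$ gates are interleaved with arbitrary operations, including ancillas, measurements and feedback. This includes every entangled probe state.
- **Reversible (R).** As in F, but any gate may be replaced by $U_\varphi^{-1}$.

Model R describes a spin coupled through $e^{i\varphi(x)\sigma_z/2}$, for which a spin flip reverses the evolution. For $U_\varphi$, exchanging $+$ and $-$ gives $e^{i\varphi(\hat x)}U_\varphi^{-1}$. The extra factor is a global phase only if the particle has a definite position.

Fix $1\le p,r\le\infty$ and $q>0$, and put $k=\lfloor q\rfloor+1$. With $\Delta_v\varphi=\varphi(\cdot+v)-\varphi$, we impose

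$$\|\Delta_v^k\varphi\|_p\le M|v|^q\quad\text{for all }v. \tag{1}$$

This is a ball of the Nikol'skii space $B^q_{p,\infty}$. The constraint of Ref. [1] implies (1) with $d=1$ and $p=2$, up to a constant factor in $M$. The test functions in our lower bounds also satisfy their constraint, so the results apply to their class as stated.

Write $[\cdot]_{2\pi}$ for the distance to $2\pi\mathbb Z$. The minimax error is defined by

$$\delta_N^2=\inf_{\text{protocols}}\ \sup_{\varphi}\ \mathbb E\,\big\|[\tilde\varphi-\varphi]_{2\pi}\big\|_r^2 .$$

The case $r=2$ is the error used in Ref. [1]. Put $s=q/d$ and $\gamma=s-1/p$, and define

$$\alpha_{\rm den}=\frac{s}{as+1},\qquad \alpha_{\rm sp}=\frac{\gamma+1/r}{a\gamma+\beta},$$

where $(a,\beta)$ depends on the model as follows.

| Model | $(a,\beta)$ | $\alpha_{\rm den}$ | $\alpha_{\rm sp}$ | Sparse phase ($\alpha_{\rm sp}<\alpha_{\rm den}$) |
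|---|---|---|---|---|
| S | $(2,1)$ | $\frac{s}{2s+1}$ | $\frac{\gamma+1/r}{2\gamma+1}$ | $\frac1p>\frac{2s+1}{r}$ |
| F | $(1,1)$ | $\frac{s}{s+1}$ | $\frac{\gamma+1/r}{\gamma+1}$ | $\frac1p>\frac{s+1}{r}$ |
| R | $(1,\frac12)$ | $\frac{s}{s+1}$ | $\frac{\gamma+1/r}{\gamma+1/2}$ | $\frac1p>\frac{s+1}{r}+\frac s2$ |

**Theorem.** *Let $q>d/p$ and $\alpha=\min(\alpha_{\rm den},\alpha_{\rm sp})$. The following hold for all sufficiently large $N$.*

*(i) If $\alpha_{\rm den}\ne\alpha_{\rm sp}$, then*

$$\delta_N\asymp M\,(M^aN)^{-\alpha}. \tag{2}$$

*(ii) If $\alpha_{\rm den}=\alpha_{\rm sp}$, the lower bound in (2) holds, and the upper bound holds up to a power of $\ln N$.*

*(iii) In model F at the boundary point $p=r=\infty$,*

$$\delta_N\asymp M\Big(\frac{\ln N}{MN}\Big)^{s/(s+1)} .$$

*In models S and F, one nonadaptive probe state attains the upper bounds. The lower bound with exponent $\alpha_{\rm den}$ holds for every $q>0$.*

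Constants, written $C$ and $c$, depend only on $d,q,p,r$. The one exception is the upper bound in model S, whose constant may also depend on $M$.

***Estimation methods.***— We estimate $f=\varphi$ in models F and R, and $f=e^{i\varphi}$ in model S. Section I of the Supplemental Material gives the expansion

$$f=I_{j_0}f+\sum_{j>j_0}\sum_{\nu=1}^{K_j}\theta_{j\nu}\,\ell_{j\nu},\qquad K_j=(k2^j)^d .$$

Here $I_{j_0}f$ is a coarse interpolant and the $\ell_{j\nu}$ are known localized functions. Each coefficient has the form $\sum_ic_if(x_i)$, with integers $c_i$ and $\sum_i|c_i|\le C$. Moreover,

$$\|\theta_j\|_p\le BK_j^{-\gamma},\qquad \Big\|\sum_\nu v_\nu\ell_{j\nu}\Big\|_r\le CK_j^{-1/r}\|v\|_r , \tag{3}$$

where $B=CM$ in models F and R, and $B=B(M)$ in model S. We choose $j_0$ so that $BK_{j_0}^{-\gamma}\le1$.

The main task is to estimate a single scale, in which at most $m$ of the $K$ coefficients exceed a resolution $h$.

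**Proposition.** *Let $1\le m\le K$ and $0<h\le1$. Suppose either that $m=K$, or that $p<r$ and $\|\theta\|_p^p\le mh^p$. Then*

$$O\big(K^\beta m^{1-\beta}h^{-a}\big) \tag{4}$$

*gate uses give $\|\tilde\theta-\theta\|_r\le Chm^{1/r}$ with probability at least $2/3$. In models S and F with $r=\infty$, the cost has an additional factor $O(\ln 2m)$.*

Put $\lambda_\nu=\min(1,|\theta_\nu|/h)$, and let $u=1$ under the first hypothesis and $u=p$ under the second. In both cases

$$\sum_\nu\lambda_\nu^u\le m,\qquad u\le r. \tag{5}$$

The next two methods prove the Proposition. Section III of the Supplemental Material sums over the scales to obtain the upper bounds of the Theorem.

***Dark-port method.***— An interferometer can be made exactly dark when a coefficient vanishes, so small coefficients produce almost no noise. For one coefficient $\theta$ and $\lambda=\min(1,|\theta|/h)$, we construct an estimator $Y$ of cost $O(h^{-a})$ with

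$$\Pr(Y\ne0)\le C\lambda^2,\qquad \Pr(|Y-\theta|>th)\le C\lambda^2/t\quad(t\ge1). \tag{6}$$

In model S, prepare a particle in the uniform superposition of the states $|x_i;+\rangle$. After the gate, project it onto the normalized vector $\sum_ic_i|x_i;+\rangle$. The click probability is comparable to $|\theta|^2$. Repeat this $\lceil h^{-2}\rceil$ times.

Independently, Ramsey measurements at the $x_i$ on $O(h^{-2})$ particles give an unbiased estimate $X$ of $\theta$ with variance at most $h^2$. Set $Y=X$ if there was a click, and $Y=0$ otherwise. A click occurs with probability at most $C\lambda^2$. If $|\theta|>th$, none occurs with probability at most $e^{-ct^2}$. Chebyshev's inequality now gives (6).

In model F, let $T=\lceil1/h\rceil$ and take a register in the uniform superposition of $|l\rangle$, $0\le l<T$. Place $T|c_i|$ particles at $x_i$. Controlled on $l$, put $lc_i$ of them in the state $+$ if $c_i>0$, and $(T-l)|c_i|$ of them if $c_i<0$. Up to a global phase, the gates multiply the $l$th branch by $e^{il\theta}$.

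A Fourier measurement on these branches [11] returns $y\in(2\pi/T)\mathbb Z\cap(-\pi,\pi]$ with probability

$$\frac{\sin^2(T\theta/2)}{T^2\sin^2[(y-\theta)/2]}\le\frac{C\lambda^2}{T^2(y-\theta)^2}\qquad(|\theta|\le2).$$

Summing over $y$ gives the second bound in (6). The first follows because $|y-\theta|>h$ whenever $y\neq0$ and $|\theta|\le h$.

In either model, let $Z$ be the median of $2n-1$ independent copies of $Y$, treating real and imaginary parts separately. The median can fail only if $n$ copies fail. Hence, for a constant $C_0\ge1$,

$$\Pr(Z\ne0)\le(C_0\lambda^2)^n,\qquad \Pr(|Z-\theta|>th)\le(C_0\lambda^2/t)^n\quad(t\ge2). \tag{7}$$

For $r<\infty$, fix $n>r$. Splitting according to whether $|Z-\theta|\le2h$ and whether $Z=0$ gives

$$\mathbb E|Z-\theta|^r\le C(h\lambda)^r .$$

Apply this estimator to every coefficient. Equation (5) and Markov's inequality prove the Proposition.

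For $r=\infty$, take $t=4C_0$ and $2n\ge u$ in (7). The probability that any error exceeds $4C_0h$ is at most $4^{-n}m$, so $n=O(\ln2m)$ suffices.

***Search method.***— In model R, negative $c_i$ are implemented with $U_\varphi^{-1}$, and the particle is moved under the control of $\nu$. This realizes

$$|\nu,l\rangle\mapsto e^{il\theta_\nu}|\nu,l\rangle$$

exactly, with $O(T)$ gate uses. The estimator $Z$ can therefore be run in superposition over $\nu$, and undone. Known phases can be subtracted, so $Z$ can also estimate the residual $\theta_\nu-\tilde\theta_\nu$ of a current estimate.

We use amplitude amplification [12] to find large residuals and correct them, halving their number at each stage. The halving follows the robust recovery of Boolean strings by Buhrman, Newman, Röhrig and de Wolf [13]. Our coefficients have no gap between small and large values, so we let the threshold drift from $h$ to $2h$. The bound (7) controls false alarms without a factor $\ln K$. Section II of the Supplemental Material proves that the total cost is $O(\sqrt{Km}/h)$.

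***Optimality of the dense limits.***— Divide the domain into $K=\kappa^d$ equal cubes. Fix a smooth bump $0\le g\le1$, supported inside the unit cube and equal to $1$ on a smaller cube. Let $g_\nu$ be its rescaled copy in cell $\nu$, and put $\varphi_\theta=\sum_\nu\theta_\nu g_\nu$. Then

$$\|\Delta_v^k\varphi_\theta\|_p\le C\min(1,\kappa|v|)^kK^{-1/p}\|\theta\|_p .$$

Thus (1) holds whenever $\|\theta\|_p\le c_0MK^{-\gamma}$, for a small constant $c_0$. All heights below tend to zero as $N$ grows, so distances between test functions are unaffected by the period $2\pi$.

We may purify the protocol and defer its measurements. Let $\psi_\theta^t$ be the state before the $t$th gate, and let $\Pi_\nu$ project the incoming particle onto cell $\nu$. The occupations $N_\nu(\theta)=\sum_t\|\Pi_\nu\psi^t_\theta\|^2$ sum to $N$.

Suppose that $\theta$ and $\theta'$ differ by $h$ in coordinate $\nu$ only, and let $A$ be the overlap of the final states. Only the gates change the overlap, so the usual adversary estimate [14] gives

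$$1-|A|\le h\sum_t\|\Pi_\nu\psi^t_\theta\|\,\|\Pi_\nu\psi^t_{\theta'}\|\le\frac h2\big[N_\nu(\theta)+N_\nu(\theta')\big]. \tag{8}$$

In model S the overlap factorizes over the particles, and $\cos x\ge1-x^2/2$ gives

$$1-|A|\le h^2N_\nu/2. \tag{9}$$

If two functions are a distance $\Delta$ apart, the triangle inequality and the trace-distance bound show that their two expected errors sum to at least

$$\Delta\big(1-\sqrt{1-|A|^2}\big)\ge\Delta|A|^2/2. \tag{10}$$

Now use Assouad's argument [15], with $\theta$ uniform on $\{0,h\}^K$ and $h=c_0MK^{-s}$. By (8) or (9), the average of $1-|A|$ over neighboring pairs is at most $h^aN/K$. Choose the least $K=\kappa^d$ that makes this at most $1/2$, so that $K\asymp(M^aN)^{1/(as+1)}$. The average of $|A|^2$ is then at least $1/4$.

Apply (10) to the $L^1$ error in each cell, with $\Delta=h\|g\|_1/K$, and sum over the cells. The average $L^1$ error is at least $h\|g\|_1/16$. Since the $L^r$ norm dominates the $L^1$ norm,

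$$\delta_N\ge cM(M^aN)^{-\alpha_{\rm den}} .$$

***Optimality of the sparse limits.***— We compare $\varphi=0$ with one bump of height about $h=c_0MK^{-\gamma}$. Choose the least $K=\kappa^d$ with $h^aN\le K^\beta/2$, so that $K\asymp(M^aN)^{1/(a\gamma+\beta)}$. It suffices to find a bump of height in $[h/2,h]$ with $|A|\ge c$. Then (10) gives

$$\delta_N\ge chK^{-1/r}\ge cM(M^aN)^{-\alpha_{\rm sp}} .$$

In model S, apply (9) to a cell with $N_\nu\le N/K$. In model R, the first inequality in (8) and $\sum_\nu\|\Pi_\nu\psi_0^t\|\le\sqrt K$ give a cell with $1-|A|\le hN/\sqrt K$.

In model F, we use the sign of the generator $G=g_\nu(\hat x)\,|+\rangle\langle+|$. Let $A(z)$ be the overlap between the final states for $\varphi=0$ and $\varphi=zg_\nu$. We claim the sum rule

$$\frac1\pi\int_{-\infty}^{\infty}\frac{-\ln|A(\theta)|}{\theta^2}\,d\theta\ \le\ \bar n:=\sum_t\langle\psi_0^t|G|\psi_0^t\rangle\ \le\ N_\nu(0). \tag{11}$$

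Since $G\ge0$, the gate $e^{izG}$ is a contraction for $\operatorname{Im}z\ge0$. Hence $A$ is entire and $|A|\le1$ in the upper half-plane. Poisson's inequality for the subharmonic function $\ln|A|$ gives

$$\frac1\pi\int\frac{-\ln|A(\theta)|}{\theta^2+y^2}\,d\theta\le\frac{-\ln|A(iy)|}{y}\qquad(y>0).$$

Differentiating the circuit gives $A(iy)=1-\bar ny+O(y^2)$. Letting $y\downarrow0$ proves (11) by monotone convergence. This is the analyticity argument behind Khalfin's theorem and the Bode–Fano integrals [16], applied to an adaptive circuit.

Take a cell with $N_\nu(0)\le N/K$. Since $\int_{h/2}^h\theta^{-2}d\theta=1/h$, some $\theta\in[h/2,h]$ satisfies

$$|A(\theta)|\ge e^{-\pi hN/K}\ge e^{-\pi/2}.$$

This completes the lower bounds in (i) and (ii).

Reversal alone does not evade this bound. If all gates act in parallel, with either sign, then $A=\langle e^{ih\sum_t\pm G_t}\rangle$ and $1-|A|\le hN_\nu$. The polynomial gain of model R therefore needs both reversal and sequential control.

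***Extension to the uniform error of Hölder functions.***— For $p=r=\infty$, the bounds above leave a logarithmic gap in model F. Section IV of the Supplemental Material closes it with a strong converse.

Suppose that each $\theta_\nu$ is drawn independently and uniformly from $[0,h]\cup[2h,3h]$. Any forward protocol identifies the correct interval for all $K$ coefficients with probability at most

$$\exp\Big(\frac{hN}{\sqrt K}-\frac{\sqrt K\ln K}{40\pi}\Big). \tag{12}$$

Take $3h=c_0MK^{-s}$ and the least $K=\kappa^d$ with $hN\le K\ln K/(80\pi)$. Then $K\asymp(MN/\ln N)^{1/(s+1)}$, and (12) tends to zero. A uniform error below $h/2$ would identify every interval. Hence $\delta_N\ge ch$, which is the lower bound in (iii).

In model R, the same class lies strictly inside the dense phase, so its error has no logarithm.

***Comparison with regression and signal detection.***— The two exponents of model S are those of regression in Gaussian noise [5]. In the sparse phase, the classical error is a power of $\ln N/N$. The dark port removes this logarithm, without entanglement.

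Heinrich's quantum approximation of Sobolev functions [6] also combines a multiscale expansion with search. His oracle returns function values digitally, so precision carries no query cost and the exponents are different.

The closest work on time reversal is that of Allen, Caro, Chen, Gur and Lowe [10], following Tang and Wright [9]. They show that certifying a $K$-dimensional Hamiltonian to accuracy $h$ in operator norm takes time $\Theta(K/h)$ without reversal and $\Theta(\sqrt K/h)$ with it. The separation underlying our sparse lower bounds is thus theirs. Equation (11) gives a different proof that applies directly to smooth bumps.

The bound (12) is a separate effect. Estimating all $K$ phases to accuracy $h$ costs $\Theta(K\ln K/h)$ forward gates, which exceeds the cost of certification. With reversal, it costs $\Theta(K/h)$.

***Conclusion and outlook.***— We have determined the exponent of quantum function estimation for all $p$, $r$, $d$ and $q>d/p$ in three resource models.

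For the class of Ref. [1] with $q>1/2$, the SQL persists for $r<4q+2$ and the forward Heisenberg limit for $r<2q+2$. Both exponents fail beyond these values. With reversal and $q>1$, the error $N^{-q/(q+1)}$ is attained uniformly in $x$. For the mean-square error, both limits extend to every $p\ge1$ with $q>d/p$.

Several questions remain open. We have not determined the numerical prefactors, or the powers of $\ln N$ on the phase boundaries other than in (iii). Our upper bounds require $q>d/p$. We have also assumed noiseless gates, and have not counted the cost of control.

---

## Supplemental Material

### I. Multiscale expansion

The interpolation scheme is a standard one, of the kind used in Ref. [6]. On each dyadic cube of side $2^{-j}$, interpolate $f$ by a polynomial of degree less than $k$ in each variable. Use the rescaled nodes $\{0,1/k,\dots,(k-1)/k\}^d$. Call the resulting piecewise polynomial $I_jf$, and its $K_j$ nodes $x_{j\nu}$. Since $I_jI_{j-1}=I_{j-1}$,

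$$I_jf-I_{j-1}f=I_j(f-I_{j-1}f)=\sum_\nu\theta_{j\nu}\ell_{j\nu},\qquad \theta_{j\nu}=D\,(f-I_{j-1}f)(x_{j\nu}).$$

Here $D$ is a common denominator of the finitely many rational interpolation weights, and $D\ell_{j\nu}$ is the Lagrange basis function of $x_{j\nu}$. The $\ell_{j\nu}$ are uniformly bounded, and only $k^d$ of them are supported on each cube. This gives the second bound in (3).

For the first bound, we use the theorems of Jackson and Bernstein [17]. Jackson's theorem and (1) give

$$\varphi=\text{const}+\sum_{l\ge0}\varphi_l,\qquad\|\varphi_l\|_p\le CM2^{-lq},$$

where $\varphi_l$ is a trigonometric polynomial of degree at most $2^l$ in each variable. Bernstein's inequality states that each derivative increases the $L^p$ norm of such a polynomial by a factor of at most $C2^l$.

Any such polynomial $F$ satisfies

$$\Big(\sum_Q\sup_Q|F|^p\Big)^{1/p}\le C\,2^{d\max(j,l)/p}\|F\|_p, \tag{S1}$$

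where $Q$ runs over the cubes of level $j$. For $j\ge l$, apply the fundamental theorem of calculus in each variable to obtain

$$\sup_Q|F|\le 2^{jd/p}\sum_{\mu\in\{0,1\}^d}2^{-j|\mu|}\|\partial^\mu F\|_{L^p(Q)},$$

and then use Bernstein's inequality. For $j<l$, subdivide the cubes to level $l$.

The functional $\theta_{j\nu}$ uses values in one cube $Q$ of level $j-1$, and annihilates polynomials of total degree less than $k$. By Taylor's theorem,

$$|\theta_{j\nu}(F)|\le C\min\Big\{\sup_Q|F|,\ 2^{-jk}\max_{|\mu|=k}\sup_Q|\partial^\mu F|\Big\}.$$

Use the second bound for $l\le j$ and the first for $l>j$. Then (S1) gives

$$\|\theta_j\|_p\le CM\Big[2^{j(d/p-k)}\sum_{l\le j}2^{l(k-q)}+\sum_{l>j}2^{l(d/p-q)}\Big]\le CMK_j^{-\gamma}.$$

Equation (S1) also gives $\|\varphi_l\|_\infty\le CM2^{-ld\gamma}$. With Bernstein's inequality, this shows that the class is equicontinuous. Hence $I_j\varphi\to\varphi$ uniformly.

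For $q>d/p$, the space $B^q_{p,\infty}$ is a Banach algebra under pointwise multiplication [18]. Subtracting the mean of $\varphi$ and expanding the exponential shows that $e^{i\varphi}$ satisfies (1) with a constant depending on $M$. The same expansion therefore applies in model S.

### II. Analysis of the search method

Put

$$b_i=m2^{-i},\qquad \tau_i=h\Big(2-\frac1{i+1}\Big).$$

Start from $\tilde\theta=0$, and write $z=\theta-\tilde\theta$. We keep $\tilde\theta_\nu\in[-1,1]$, so $|z_\nu|\le2$. We maintain the following invariant:

> Before stage $i$, at most $b_i$ coordinates have $|z_\nu|>\tau_i$.

It holds for $i=0$ by (5). We run the stages $i=0,\dots,\lfloor\log_2m\rfloor$, so $b_i\ge1$ throughout.

Stage $i$ changes at most $R_i=\lceil C_1(i+1)b_i\rceil$ coordinates, with $C_1$ fixed below. Hence $\tilde\theta$ always has $O(m)$ nonzero entries, and

$$\sum_\nu\min(1,|z_\nu|/h)^u\le Cm. \tag{S2}$$

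**Flagging.** Define $h_i$ by $4C_0h_i=(\tau_{i+1}-\tau_i)/2$, so that $h/h_i=O((i+1)^2)$. Estimate $z_\nu$ by $Z$ with resolution $h_i$ and $n=\lceil C_2(i+1)\rceil$. Flag $\nu$ if $|Z|>(\tau_i+\tau_{i+1})/2$, and let $f_\nu$ be the probability of this event.

By (7), $f_\nu\ge3/4$ if $|z_\nu|>\tau_{i+1}$. If $|z_\nu|\le\tau_i$ and $2n\ge u$, then

$$f_\nu\le4^{-n}(h/h_i)^u\min(1,|z_\nu|/h)^u .$$

For large $C_2$, Eq. (S2) bounds the sum of these latter probabilities by $b_i$. The invariant then gives $W:=\sum_\nu f_\nu\le2b_i$.

**Amplification.** Run the flagging circuit on the uniform superposition of indices. Its success probability is $\sin^2\vartheta=W/K$. For odd $J$, amplitude amplification uses the circuit or its inverse $J$ times. It succeeds with probability $\sin^2J\vartheta$ and preserves the conditional distribution $f_\nu/W$ [12].

Let $J$ be the largest odd integer not exceeding $\sqrt{K/(2b_i)}$, or $J=1$ if there is none. Then $J\vartheta\le\pi/2$, and $\sin x\ge2x/\pi$ shows that $\nu$ is returned with probability at least $cf_\nu/b_i$. Repeat this $R_i$ times. For large $C_1$, each coordinate with $|z_\nu|>\tau_{i+1}$ is missed with probability at most $2^{-i}/40$.

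**Correction.** Re-estimate every returned coordinate with a fresh copy of $Z$, and clip the result to $[-1,1]$. Each new error exceeds $h$ with probability at most $4^{-n}$. Having fixed $C_1$, take $C_2$ large enough that $R_i4^{-n}\le b_i2^{-i}/40$ as well.

The expected number of residuals above $\tau_{i+1}$ is now at most $b_{i+1}2^{-i}/10$. By Markov's inequality, the invariant fails at this stage with probability at most $2^{-i}/10$. The total failure probability is at most $1/5$.

After the last stage, $b_{i+1}<1$, so $\|z\|_\infty\le2h$. Together with (S2) and $u\le r$, this gives $\|z\|_r\le Chm^{1/r}$. The number of gate uses is

$$\sum_iO\Big(R_i\sqrt{K/b_i}\;\frac n{h_i}\Big)=O\Big(\frac{\sqrt{Km}}h\sum_i(i+1)^42^{-i/2}\Big)=O\Big(\frac{\sqrt{Km}}h\Big).$$

### III. Allocation of the gates among scales

We use the standard method of boosting confidence in a metric space (see, for example, Ref. [19]). Repeat a protocol $O(\ln(1/\eta))$ times, and select an output that lies within twice the error tolerance of more than half of the outputs. This reduces the failure probability to $\eta$ and at most triples the error. It is classical postprocessing and needs no feedback.

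**Fine scales.** Fix a small target error $\epsilon$, and put

$$K_{\rm den}=(B/\epsilon)^{1/s},\qquad K_{\rm sp}=(B/\epsilon)^{1/(\gamma+1/r)} .$$

Discard the scales with $K_j>K_{\rm den}$ if $r\le p$, and those with $K_j>K_{\rm sp}$ if $r>p$. By (3), their total $L^r$ norm is $O(\epsilon)$.

For a retained scale of size $K$ and a tolerance $e\le\epsilon$, set

$$\frac mK=\begin{cases}1,&r\le p,\\ \min\big\{1,(BK^{-s}/e)^{1/(1/p-1/r)}\big\},&r>p,\end{cases}\qquad h=e\Big(\frac mK\Big)^{-1/r}.$$

Then $m\ge1$. If $m<K$, direct substitution gives $mh^p=(BK^{-\gamma})^p$, and hence $h\le1$. The Proposition therefore applies. By (3), this scale contributes $O(e)$ to the $L^r$ error, and its cost (4) is of order

$$\mathcal C(K,e)=K\,(m/K)^{1-\beta+a/r}\,e^{-a}.$$

At $e=\epsilon$, this cost is linear in $K$ up to $K_{\rm den}$. For $r>p$, it is a fixed power of $K$ between $K_{\rm den}$ and $K_{\rm sp}$. Its values at these two points are

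$$B^{-a}(B/\epsilon)^{1/\alpha_{\rm den}}\qquad\text{and}\qquad B^{-a}(B/\epsilon)^{1/\alpha_{\rm sp}} .$$

If $r\le p$, then $\alpha=\alpha_{\rm den}$. Thus, if $r\le p$ or $\alpha_{\rm den}\ne\alpha_{\rm sp}$, there is a peak scale $j_*$ with

$$\mathcal C(K_j,\epsilon)\le C\,2^{-c|j-j_*|}B^{-a}(B/\epsilon)^{1/\alpha}. \tag{S3}$$

Let $w_j=(1+|j-j_*|)^2$. Estimate scale $j$ with tolerance $\epsilon/w_j$ and failure probability $1/(20w_j)$. These choices multiply its cost by at most a constant times a fixed power of $w_j$, which (S3) absorbs. The total error is $O(\epsilon)$ and the total cost is $O(B^{-a}(B/\epsilon)^{1/\alpha})$.

It remains to include the factor $\ln2m$ for $r=\infty$ in models S and F. If $p<\infty$, the peak is at $K_{\rm sp}$ and

$$m\le\big[(K_{\rm sp}/K_j)^\gamma w_j\big]^p .$$

Hence $\ln2m=O(w_j)$, which is again absorbed. If $p=\infty$, the factor is $O(\ln K_{\rm den})$, as required for (iii).

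On a phase boundary with $r>p$, there are $O(\ln(1/\epsilon))$ retained scales, and none costs more than the common value at $K_{\rm den}$ and $K_{\rm sp}$. The same construction then loses only a power of $\ln(1/\epsilon)$.

**Coarse scale.** In models F and R, enlarge $j_0$, depending only on $M$ and the fixed exponents, so that $\varphi$ changes by at most $1$ between adjacent nodes. Estimate all node values modulo $2\pi$ to accuracy $\epsilon$, with total failure probability at most $1/10$. Unwrap them along a spanning tree of the grid. This determines $I_{j_0}\varphi$ up to an error $O(\epsilon)$ and a global multiple of $2\pi$.

In model S, estimate the node values of $f=e^{i\varphi}$ by Ramsey measurements. At the end, output $\tilde\varphi=\arg\tilde f$, which satisfies $[\tilde\varphi-\varphi]_{2\pi}\le\pi|\tilde f-f|$.

In every model, the coarse scale costs $O_M(\epsilon^{-a})$. This is negligible for small $\epsilon$ because $\alpha<1/a$. The complete protocol has error $O(\epsilon)$ with probability at least $2/3$.

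**Mean-square error.** We combine several accuracies by Lepskii's rule [20]. Rescale $\epsilon$ by a constant, and suppose that the construction works for $\epsilon\le\epsilon_0$. For every $t\ge0$ with $2^t\epsilon\le\epsilon_0$, obtain an estimate $\tilde\varphi_t$ with error at most $2^t\epsilon$ and failure probability at most $8^{-t-1}$. The costs decay geometrically in $t$, apart from a factor $O(t+1)$, so their sum has the same order as the first term.

Output the estimate of smallest index $t$ that lies within $2^{t'+1}\epsilon$ of $\tilde\varphi_{t'}$ for every $t'>t$. If all estimates with index at least $t$ are accurate, the output has error at most $3\cdot2^t\epsilon$. That error is therefore exceeded with probability at most $8^{-t}$. Since the periodic error never exceeds $\pi$,

$$\mathbb E\big\|[\tilde\varphi-\varphi]_{2\pi}\big\|_r^2\le C\epsilon^2\sum_t4^t8^{-t}+C(\epsilon/\epsilon_0)^3=O(\epsilon^2).$$

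Solving for $\epsilon$ in terms of $N$ proves all upper bounds in the Theorem.

### IV. Strong converse for forward protocols

We prove (12). Let $J_0=[0,h]$ and $J_1=[2h,3h]$, and let $\omega$ be the uniform probability density on their union. For $0<y\le h/2$, let

$$P_y(x)=\frac{y}{\pi(x^2+y^2)},\qquad \rho_b=\frac{P_y*(\omega\mathbf 1_{J_b})}{P_y*\omega}\qquad(b=0,1).$$

The function $\rho_b$ is at most $1$ and is bounded away from zero.

On $J_{1-b}$ we have $P_y*\mathbf 1_{J_b}\le y/(\pi h)$ and $P_y*\mathbf 1_{J_{1-b}}\ge1/4$. Hence $\rho_b\le2y/h$ there. For $\theta\in J_b$, the kernel $P_y(\theta-\cdot)$ gives $J_{1-b}$ a mass of at least $y/(10\pi h)$. Consequently,

$$(P_y*\ln\rho_b)(\theta)\le-\eta\quad(\theta\in J_b),\qquad \eta=\frac y{10\pi h}\ln\frac h{2y}. \tag{S4}$$

Let $\Psi(z)$ be the final state for $\varphi=\sum_\nu z_\nu g_\nu$, continued to $z\in\mathbb C^K$. The generators are nonnegative, commute, and have a sum bounded by $1$. Thus

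$$\|\Psi(z)\|\le e^{yN}\quad\text{whenever }\operatorname{Im}z_\nu\ge-y\text{ for all }\nu. \tag{S5}$$

This is the only step that uses the absence of inverse gates.

Let $\{E_{\mathbf b}\}$, with $\mathbf b\in\{0,1\}^K$, be the measurement that guesses the intervals. Put $F_{\mathbf b}(z)=\|E_{\mathbf b}^{1/2}\Psi(z)\|^2$. Below, $\mathbf P$, $\boldsymbol\omega$, $\rho_{\mathbf b}$ and $J_{\mathbf b}$ denote the corresponding products over the $K$ coordinates, and $\mathbf y=(y,\dots,y)$.

The function $\ln F_{\mathbf b}$ is subharmonic in each variable and bounded above on the region in (S5). Apply Poisson's inequality in each variable, followed by (S4) and Jensen's inequality. For $\theta\in J_{\mathbf b}$, this gives

$$\ln F_{\mathbf b}(\theta)\le\int\mathbf P(\theta-t)\ln F_{\mathbf b}(t-i\mathbf y)\,dt\le-K\eta+\ln\int\mathbf P(\theta-t)\frac{F_{\mathbf b}(t-i\mathbf y)}{\rho_{\mathbf b}(t)}\,dt .$$

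By the definition of $\rho_b$,

$$\frac1{\rho_{\mathbf b}(t)}\int_{J_{\mathbf b}}\boldsymbol\omega(\theta)\mathbf P(\theta-t)\,d\theta=(\mathbf P*\boldsymbol\omega)(t).$$

The right-hand side is a probability density that does not depend on $\mathbf b$. We may therefore sum over outcomes, using $\sum_{\mathbf b}F_{\mathbf b}=\|\Psi\|^2$ and (S5):

$$\sum_{\mathbf b}\int_{J_{\mathbf b}}\boldsymbol\omega F_{\mathbf b}\,d\theta\le e^{-K\eta}\int(\mathbf P*\boldsymbol\omega)(t)\,\|\Psi(t-i\mathbf y)\|^2dt\le e^{2yN-K\eta}.$$

The left-hand side is the success probability. Taking $y=h/(2\sqrt K)$ gives (12). ∎
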